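\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Cn}{\mathbf{C}}
\newcommand{\Nj}{\mathcal{N}_J}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\den}{den}
\newcommand{\T}[2]{\genfrac{\{}{\}}{1pt}{}{#1}{#2}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Property}{Property}
\newtheorem{Example}{Example}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1.} }{\hfill$\square$\par\medskip}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{#1.} }

\title{Jacobian Newton polygons of finite plane maps\\ and criteria of irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Garc\'{\i}a Barroso and Gwo\'zdziewicz showed that the jacobian Newton polygon of a map $(g,f)$ decides whether $f$ is irreducible, provided that $g=0$ is smooth. We prove that for an arbitrary curve $g=0$ the polygon and the intersection numbers of $f$ with the branches of $g$ decide this question. If $g$ is any branch, the polygon and the degree of the map suffice, and we give an arithmetical criterion. The intersection numbers cannot be omitted: any two reduced curves with no common branch and equal Milnor numbers have the same polygon relative to a suitable reduced curve.
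\end{abstract}

\section{Introduction}

The \emph{jacobian Newton polygon} $\Nj(g,f)$ of a finite analytic map
$$(g,f)\colon(\Cn^2,0)\longrightarrow(\Cn^2,0)$$
is the Newton polygon of its discriminant curve. The notion is due to Teissier \cite{Teissier}, who took for $g$ a generic linear form. For an irreducible series $f$ this polygon was computed by Merle \cite{Merle}, and Ephraim \cite{Ephraim} extended the computation to every smooth curve $g=0$.

\medskip\noindent
Garc\'{\i}a Barroso and Gwo\'zdziewicz discovered that the polygon recognizes branches. By Theorem~1 of \cite{GG1}, if $g$ is a generic linear form, then a series with the same polygon as an irreducible series is irreducible. They extended this to all smooth curves $g=0$ in \cite{GG2} and found a quasi-ordinary analogue in \cite{GG4}. Lenarcik \cite{Lenarcik} studied, for generic $g$, classes of reducible curves within which the polygon determines the equisingularity type.

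\medskip\noindent
When $g=0$ is singular, it is known how to pass from the curves to the polygon. Its inclinations were found by Maugendre \cite{Maugendre}, the roots of the jacobian were studied by Kuo and Parusi\'nski \cite{KP}, and Michel \cite{Michel} computed the whole polygon from a resolution of $fg=0$ (see also Gwo\'zdziewicz \cite{Gw}). The case of a branch and one of its approximate roots is treated in \cite{GG3}. As far as we know, irreducibility has been deduced from the polygon only for smooth $g=0$.

\medskip\noindent
In this paper we extend the theorem of \cite{GG1} to every curve $g=0$, which may be singular, reducible or non-reduced (Theorem~\ref{Th1}). We then show that if a map has at least one irreducible component, its degree and its polygon tell which of its components are irreducible (Theorem~\ref{Th2}). This comes with an arithmetical criterion of irreducibility relative to any branch (Theorem~\ref{Th3}). In the last section we show that the numerical hypotheses of these theorems cannot be removed (Theorem~\ref{Th4} and the examples).

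\section{Puiseux roots and the Eggers-Wall tree}\label{S:tree}

By a \emph{series} we mean a nonzero element of $\Cn\{x,y\}$ without constant term. Irreducibility is understood in this ring, so a proper power is reducible. We write $(f,g)_0$ for the intersection number, $\mu(f)$ for the Milnor number and $\den c$ for the reduced denominator of a rational number $c$.

\medskip\noindent
Fix a finite set of branches and coordinates in which $x=0$ is transverse to all of them. Take a copy of $[1,\infty]$ for each branch. Glue the copies of $C$ and $D$ along $[1,k]$, where $k$ is the largest order of a difference between a Puiseux root of $C$ and one of $D$. The result is the \emph{Eggers-Wall tree} $\Theta$ (see \cite{Wall}, \cite{GGP}), with its \emph{exponent} function $e\colon\Theta\to[1,\infty]$. It is ordered upwards from the root $o$, where $e=1$. The \emph{leaves} are the points where $e=\infty$, and we identify them with the branches.

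Let $w\in\Theta$ and let $\eta$ be a Puiseux root of a branch above $w$. The \emph{index} $m(w)$ is the least common denominator of the exponents of $\eta$ smaller than $e(w)$. The root, the leaves, the ramification points and the discontinuities of $m$ are the \emph{vertices}; they cut $\Theta$ into \emph{edges}. Put
$$A=1+e,\qquad \alpha(w)=1+\int_o^w\frac{de}{m},\qquad t=\frac A\alpha .$$
The functions $A$ and $\alpha$ are the thinness and the skewness of Favre and Jonsson \cite{FJ}.

A \emph{direction} at a point $w$ which is not a leaf is a connected component $d$ of $\Theta\setminus\{w\}$. It is \emph{downward} if it contains $o$ and \emph{upward} otherwise. Its index $m_d$ is the value of $m$ on $d$ near $w$. The downward direction has index $m(w)$. If $e(w)$ is rational, put $b(w)=\mathrm{lcm}(m(w),\den e(w))$. Then

\medskip\noindent
(I) \emph{all upward directions at $w$ have index $b(w)$, except possibly one, which has index $m(w)$.}

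\medskip\noindent
The exception corresponds to the roots with zero coefficient at $x^{e(w)}$.

\begin{Property}\label{P1}
For every direction $d$ at $w$ the number $\kappa_d=m_d(m_d\alpha(w)-A(w))$ is an odd integer. It equals $-1$ if $m_d=1$ and is positive otherwise.
\end{Property}

\begin{proof}
The function $\kappa=m(m\alpha-A)$ is constant on segments where $m$ is constant, and equals $-1$ where $m=1$. Suppose that at $w$ the index jumps from $m$ to $b=nm$, with $n>1$, and that the assertion holds for $\kappa=\kappa(w)$. The number $a=mb\alpha=n\kappa+b+be$ is an integer. It is coprime to $n$, because $\den(me)=n$. The new value of $\kappa$ is $(n-1)a+n\kappa$. This is odd whatever the parity of $n$, and it is positive since $a>n$ and $\kappa\geq-1$.
\end{proof}

\noindent It follows that $t(o)=2$ and
\begin{equation}\label{E:t}
0<|t(w)-m(w)|<m(w)\qquad\text{if }1<e(w)<\infty .
\end{equation}
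Moreover $m_d^2\alpha=\kappa_d+m_d+m_de$. Hence at a point of rational exponent
\begin{equation}\label{E:den}
\den(m_d^2\alpha)=b/m_d .
\end{equation}

Let $h=h_1\cdots h_k$ be a product of irreducible series, not necessarily distinct, whose branches are leaves of $\Theta$. With $w$ and $\eta$ as above put
$$\hat h(w)=\sum_{\eta'}\min\bigl(e(w),\ord(\eta-\eta')\bigr),$$
where $\eta'$ runs over the Puiseux roots of $h$, with multiplicities. This is the order of $h(x,\eta(x)+z)$ when $x$ and $z$ have weights $1$ and $e(w)$. At a leaf $C$ it equals $(h,C)_0/\ord C$. A branch $D$ above $w$ has exactly $\ord D/m(w)$ roots $\eta'$ with $\ord(\eta-\eta')\geq e(w)$, and the other branches have none. Therefore
\begin{equation}\label{E:hat}
\hat h(w)=\sum_j\ord h_j\cdot\alpha(w\wedge h_j),
\end{equation}
where $\wedge$ denotes the infimum in $\Theta$.

Measure lengths in $\Theta$ by $\alpha$ and let $\partial_d$ be the derivative at $w$ in the direction $d$. Thus $\partial_dA=m_d$ if $d$ is upward and $\partial_dA=-m_d$ if $d$ is downward. For continuous functions $\phi,\psi$ which are affine in $\alpha$ on each edge put
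$$[\phi,\psi]_d=\phi(w)\,\partial_d\psi-\psi(w)\,\partial_d\phi .$$
This number does not change when $d$ slides along an edge, and it changes sign when the edge is traversed in the opposite sense.

\begin{Property}\label{P2}
Let $g,h$ be series whose branches are leaves of $\Theta$.
\begin{itemize}
\item[(i)] The sum of $[\hat g,\hat h]_d$ over all directions at a point is zero.
\item[(ii)] Let $U\subset\Theta$ be an open set which contains no branch of $g$ and whose boundary is finite and contains no leaf. Then $\sum_d[\hat g,\hat h]_d=\sum_{h_j\in U}(g,h_j)_0$, where $d$ runs over the directions which enter $U$ from its boundary.
\end{itemize}
\end{Property}

\begin{proof}
By (\ref{E:hat}) the sum $\sum_d\partial_d\hat h$ is $0$ at $w\neq o$ and is $\hat h(o)$ at $o$. The same holds for $g$, which gives (i). Add the equalities (i) over the vertices in $U$ other than leaves. We find that the sum in (ii) equals the sum of the brackets in the directions pointing to the leaves $C\in U$, taken near these leaves. There $\hat g$ has the constant value $(g,C)_0/\ord C$, and the slope of $\hat h$ is $\ord C$ times the multiplicity of $C$ in $h$.
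\end{proof}

\section{Newton polygons}

We use Teissier's symbol $\T LM$ for the elementary Newton polygon with vertices $(L,0)$ and $(0,M)$, where one of $L,M$ may be infinite. Its \emph{inclination} is $L/M$. A Minkowski sum of such polygons is in \emph{canonical form} if the inclinations strictly increase.

Let $f,g$ be coprime series. The map $(g,f)$ has degree $N=(f,g)_0$. If $J_1,\dots,J_k$ are the irreducible factors of $J=g_xf_y-g_yf_x$, with repetitions, then
$$\Nj(g,f)=\sum_{j=1}^k\T{(f,J_j)_0}{(g,J_j)_0}$$
(see \cite{GG2}). For reduced $g$ we have (see \cite{Casas})
\begin{equation}\label{E:mu}
(g,J)_0=\mu(g)+N-1,
\end{equation}
while a multiple factor of $g$ divides $J$. The same applies to $f$. So the polygon shows whether $f$ and $g$ are reduced.

Write $\Nj(g,f)=\sum_i\T{L_i}{M_i}$. For irrational $q>0$ put
$$X(q)=N-\sum_{L_i>qM_i}M_i,\qquad Y(q)=N-\sum_{L_i<qM_i}L_i .$$
These step functions depend only on the degree and the polygon. We denote their one-sided limits by $X(q\pm)$ and $Y(q\pm)$. The function
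\begin{equation}\label{E:cont}
Y(q)+qX(q)=N(1+q)-\sum_i\min(L_i,qM_i)
\end{equation}
extends continuously to all $q>0$. Exchanging $f$ and $g$ replaces $X(q),Y(q)$ by $Y(1/q),X(1/q)$.

\section{Main results}

\begin{Theorem}\label{Th1}
Let $g$ be any series and let $f,f^*$ be series coprime to $g$. Suppose that $\Nj(g,f)=\Nj(g,f^*)$ and that $(f,g_i)_0=(f^*,g_i)_0$ for every irreducible factor $g_i$ of $g$. If $f$ is irreducible, then $f^*$ is irreducible and has the same Puiseux characteristic as $f$. In particular the pairs $(g,f)$ and $(g,f^*)$ are equisingular.
\end{Theorem}

\noindent
If $g$ is irreducible, the condition on intersection numbers follows from the equality of the polygons, by (\ref{E:mu}). Thus \emph{relative to any fixed branch, the polygon alone decides irreducibility}. For a smooth branch this is the result of \cite{GG1} and \cite{GG2}. The condition on intersection numbers is needed already for $g=xy$ (Example~\ref{Ex:node}).

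In the second theorem both components of the map vary, and no equisingularity is assumed.

\begin{Theorem}\label{Th2}
Let $(g,f)$ and $(g^*,f^*)$ be finite maps with the same degree and the same jacobian Newton polygon. If $f$ and $g^*$ are irreducible, then so are $f^*$ and $g$.
\end{Theorem}

\noindent
Consequently, if each of the two maps has at least one irreducible component, then $f$ is irreducible if and only if $f^*$ is, and likewise for $g$ and $g^*$.

We prove both theorems in Section~\ref{S:comp}. From now on $\Theta$ is the tree of all branches of the components and of the jacobians of the maps under consideration.

\section{The jacobian lemma}

Let $(g,f)$ be a finite map and put $\rho=\hat f/\hat g$. This is a continuous function $\Theta\to[0,\infty]$, equal to $(f,C)_0/(g,C)_0$ at a leaf $C$. It is zero exactly at the branches of $g$, infinite exactly at the branches of $f$, and constant near the other leaves. On each edge it is a fractional linear function of $\alpha$ with rational coefficients, so it is constant or has nowhere vanishing derivative. Since $\partial_d\rho=[\hat g,\hat f]_d/\hat g^2$, at each point we have
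\begin{equation}\label{E:harm}
\sum_d\partial_d\rho=0 .
\end{equation}

Call a direction \emph{free} if it contains no branch of $g$. Apply Property~\ref{P2}(ii) to a direction $d$ at $w$ and to the directions contained in it, and then exchange $f$ and $g$. We obtain:

\medskip\noindent
(II) \emph{If $d$ contains branches of $f$ but not of $g$, then $\rho>\rho(w)$ on $d$. If it contains branches of $g$ but not of $f$, then $\rho<\rho(w)$ on $d$. If it contains no branch of $fg$, then $\rho=\rho(w)$ on $d$.}

\medskip
For $q>0$ let $S(q)$ be the set of directions $d$, based at points where $\rho=q$, such that $\partial_d\rho>0$. For irrational $q$ let $\nu(q)$ be the number of points where $\rho=q$. These points have irrational exponents and lie inside edges on which $\rho$ is not constant. The step function $\nu$ jumps only at rational numbers. It counts the distinct branches of $g$ for small $q$, and the distinct branches of $f$ for large $q$.

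Put $W_d=[\hat g,A]_d$. For a free direction $d$ at $w$ we have $\partial_d\hat g=0$ if $d$ is upward and $\partial_d\hat g=-\ord g=-\hat g/\alpha$ if $d$ is downward. Hence, for free $d$,
\begin{equation}\label{E:free}
W_d=\sigma_d\,\hat g(w),\qquad
\sigma_d=\begin{cases}m_d&\text{if $d$ is upward,}\\ t(w)-m(w)&\text{if $d$ is downward.}\end{cases}
\end{equation}

The next lemma is a version on $\Theta$ of Michel's computation of the polygon \cite{Michel}. The use of initial forms in its proof follows \cite{KP} and \cite{GG3}.

\begin{Lemma}\label{L1}
For every $q>0$ we have $\nu(q+)=\sharp S(q)$ and $X(q+)=\sum_{d\in S(q)}W_d$.
\end{Lemma}

\begin{proof}
When $q$ increases slightly, the directions of $S(q)$ slide along their edges. So we may assume that $q$ is irrational. Let $\rho(w)=q$ and let $\eta$ be a root of a branch above $w$. The substitution $y=\eta(x)+z$ preserves the jacobian. Since $e(w)$ is irrational, the initial forms of $f$ and $g$ for the weights $1,e(w)$ are monomials, say $x^az^k$ and $x^{a'}z^{k'}$ up to constants. Near $w$ the function $\rho=(a+ke)/(a'+k'e)$ is not constant, so $a'k\neq ak'$. The initial form of $J$ is therefore a nonzero multiple of $x^{a+a'-1}z^{k+k'-1}$, and $\hat J=\hat f+\hat g-A$ near $w$. Property~\ref{P2}(ii) for $U=\{\rho>q\}$ now gives
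$$N-X(q)=\sum_{d\in S(q)}[\hat g,\hat J]_d=\sum_{d\in S(q)}\bigl([\hat g,\hat f]_d-W_d\bigr)=N-\sum_{d\in S(q)}W_d .$$
\end{proof}

\begin{Lemma}\label{L2}
Let $f$ be irreducible and $q>0$. Then $U=\{\rho>q\}$ is connected, and $S(q)$ consists of one direction at each boundary point of $U$, namely the one containing $f$. If $\nu(q+)\geq2$ then $X(q+)\leq0$.
\end{Lemma}

\begin{proof}
By (II), $\rho$ does not increase along paths starting at $f$. This gives the first assertions. For the last one we may assume that $q$ is irrational. Let $\Gamma$ be the subtree spanned by the boundary points of $U$; these points are its ends. Let $w$ be any other point of $\Gamma$. The directions at $w$ which miss $\Gamma$ lie in $U$, so they are free. We claim that the sum of $W_d$ over the directions at $w$ which meet $\Gamma$ is nonnegative.

If the downward direction meets $\Gamma$, then the numbers $\partial_d\hat g$ for these directions add up to $0$. The sum is then $\hat g\,(\sum m_d-m)\geq0$, where $d$ runs over the nonempty set of upward directions meeting $\Gamma$. Otherwise at least two upward directions meet $\Gamma$, and the directions meeting $\Gamma$ contain all branches of $g$. So the $\partial_d\hat g$ add up to $\ord g=\hat g/\alpha$, and the sum is at least $\hat g\,(2m-t)\geq0$.

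Add these inequalities over the vertices of $\Theta$ lying in $\Gamma$. The two terms coming from a complete edge cancel, and what remains is $-\sum_{d\in S(q)}W_d\geq0$.
\end{proof}

\section{Splitting lemma}

We now show that $X$ and $Y$ detect the value of $q$ at which $\nu$ ceases to be $1$.

Suppose that $q$ is irrational and $\nu(q)=1$. The only point where $\rho=q$ separates the branches of $f$ from those of $g$. Assume that the branches of $f$ lie in the upward direction $d$. Then $N=[\hat g,\hat f]_d=\hat g\ord f=\hat g\hat f/\alpha$. Lemma~\ref{L1} and (\ref{E:free}), applied to $(g,f)$ and to $(f,g)$, give $X$ and $Y$. The other case is symmetric. Thus at this point
\begin{equation}\label{E:one}
\hat f\hat g=N\alpha,\qquad
(X,Y)=\begin{cases}\bigl(m\hat g,\,(t-m)\hat f\bigr)&\text{if $f$ lies above,}\\ \bigl((t-m)\hat g,\,m\hat f\bigr)&\text{if $g$ lies above.}\end{cases}
\end{equation}
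In both cases $XY/N=m(A-m\alpha)$. By Property~\ref{P1},
\begin{equation}\label{E:odd}
\text{if $\nu(q)=1$ then $X(q)Y(q)/N$ is an odd integer.}
\end{equation}

For rational $q>0$ define
$$B(q)=\begin{cases}
X(q-)\den\dfrac{q\,X(q-)^2}{N}&\text{if }X(q-)>0,\\[2ex]
\dfrac{Y(q-)}{q}\den\dfrac{Y(q-)^2}{qN}&\text{if }X(q-)\leq0.
\end{cases}$$

\begin{Lemma}\label{L3}
Let $q>0$ be rational and $\nu(q-)=1$. Then $B(q)>0$ and
\begin{itemize}
\item[(i)] if $\nu(q+)\geq2$ then $X(q+)>0$,
\item[(ii)] $\nu(q+)=1$ if and only if $X(q+)\leq B(q)$ and $X(q+)Y(q+)/N$ is an odd integer.
\end{itemize}
\end{Lemma}

\begin{proof}
As $q'$ increases to $q$, the point where $\rho=q'$ tends to a point $w$ of rational exponent, within some direction $d_0$ at $w$. This direction contains all branches of $g$ and no branch of $f$. By (II), $S(q)$ is the set of directions at $w$ which contain a branch of $f$, and they are all free. Below, functions on $\Theta$ are evaluated at $w$, so $\hat f=q\hat g$ and $\hat f\hat g=N\alpha$. The numbers $X(q-)$ and $Y(q-)$ are given by (\ref{E:one}), with $m_0=m_{d_0}$ in place of $m$.

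\claim{Claim} $B(q)=b\hat g$.

\medskip\noindent
If $d_0$ is downward, then $X(q-)=m_0\hat g$ and $qX(q-)^2/N=m_0^2\alpha$. If $d_0$ is upward and $m_0>1$, then $X(q-)<0$ by Property~\ref{P1}, while $Y(q-)/q=m_0\hat g$ and $Y(q-)^2/(qN)=m_0^2\alpha$. In these two cases the Claim follows from (\ref{E:den}). If $d_0$ is upward and $m_0=1$, then $\alpha=e$ has denominator $b$. Here $X(q-)=\hat g/\alpha$, and $qX(q-)^2/N=1/\alpha$ has denominator $b\alpha$. This proves the Claim.

\medskip
Put $\sigma=\sum_{d\in S(q)}\sigma_d$. By Lemma~\ref{L1} and the continuity of (\ref{E:cont}),
$$X(q+)=\sigma\hat g,\qquad Y(q+)=(t-\sigma)\hat f .$$
There are three possibilities, in which we use (I) and (\ref{E:t}).

If $S(q)$ has one element, then $\sigma\in\{m,b,t-m\}$. So $X(q+)\leq B(q)$, and $X(q+)Y(q+)/N$ is odd by (\ref{E:odd}).

If $S(q)$ contains two upward directions, their indices add up to at least $b+m$. A downward direction contributes more than $-m$. So $\sigma>b$ and $X(q+)>B(q)$.

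In the remaining case $S(q)$ consists of the downward direction and one upward direction $d$. Then $\sigma=t-m+m_d>0$. With $\kappa=m(m\alpha-A)$ we get
$$\frac{X(q+)Y(q+)}N=-(m_d-m)\bigl(A+(m_d-m)\alpha\bigr)=\kappa-\kappa_d+2\Bigl(\frac{m_d}m-1\Bigr)\kappa ,$$
which is even by Property~\ref{P1}.
\end{proof}

\section{Comparison technique}\label{S:comp}

In this section we compare two maps with the same degree and polygon. They share the functions $X$, $Y$ and $B$. Other objects attached to the second map carry a star.

\begin{proof}[Proof of Theorem~\ref{Th1}]
The hypothesis on intersection numbers shows that the two degrees are equal, and that $\hat f=\hat f^*$ near each branch of $g$. Hence
\begin{equation}\label{E:min}
\min(\rho,q)=\min(\rho^*,q)\quad\text{on }\Theta
\end{equation}
for small $q>0$. If (\ref{E:min}) holds for all $q$, then $f^*$ equals $f$ up to a unit, by (\ref{E:hat}). Otherwise let $q$ be the largest number for which it holds.

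By (\ref{E:harm}), the base points of the directions of $S(q)$ are the boundary points of $\{\rho<q\}$. This set equals $\{\rho^*<q\}$. So $S(q)$ and $S^*(q)$ have the same base points $w_1,\dots,w_n$. By Lemma~\ref{L2} these points form the boundary of the connected set $U=\{\rho>q\}$, and $S(q)=\{d_1,\dots,d_n\}$, where $d_j$ is the direction at $w_j$ containing $f$.

Put $R=S^*(q)\setminus S(q)$. Every $d\in R$ is free. Indeed, $d$ does not contain $f$; if it contained a branch of $g$, then (II) would give $\rho<q$, and so $\rho^*<q$, on $d$.

\claim{Claim 1} If $R$ contains an upward direction then $\sum_{d\in R}W_d>0$. If $R\neq\emptyset$ then $\sum_{d\in R}W_d\neq0$.

\medskip\noindent
Upward free directions have $W_d>0$. Suppose that $R$ contains a downward direction $d$, say at $w_1$. By (II), $\rho$ is constant on $d$. So $d$ contains none of the $w_j$, that is, $w_j\geq w_1$ for all $j$. In particular $d$ is the only downward direction in $R$. The functions $m$ and $\hat g$ do not decrease upwards. By (\ref{E:t}) and (\ref{E:free}) we get $0<|W_d|<m(w_1)\hat g(w_1)\leq W_{d'}$ for every upward $d'\in R$. This proves Claim~1.

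\claim{Claim 2} $\rho^*=q$ on $U$.

\medskip\noindent
We have $\rho^*\geq q$ on $U$. By (\ref{E:harm}) the subset of $U$ where equality holds is open, and it is also closed in $U$. So if the Claim fails, then $\rho^*>q$ on $U$ and $S(q)\subset S^*(q)$. Lemma~\ref{L1} gives $\sum_{d\in R}W_d=0$, hence $S^*(q)=S(q)$ by Claim~1. Every component of $\{\rho^*>q\}$ is entered by a direction of $S^*(q)$, so $\{\rho^*>q\}=U$. Thus $\rho^*=\rho$ outside $U$. By (\ref{E:harm}) we also have $\partial_{d_j}\rho^*=\partial_{d_j}\rho$. Since $\hat f$ and $\hat f^*$ are affine on edges, they coincide near each $w_j$. Therefore (\ref{E:min}) holds for a slightly larger $q$, a contradiction.

\medskip
By Claim~2, $S^*(q)=R$, and this set contains a direction at each $w_j$. If $n\geq2$, then one of these directions is upward, and Claim~1 gives $X(q+)>0$. This contradicts Lemma~\ref{L2}. Hence $n=1$. Write $w=w_1$. The direction $d_1$ equals $U$, so it is free, and Lemma~\ref{L1} gives
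$$\sigma_{d_1}=\sum_{d\in R}\sigma_d .$$
The directions in this equality are distinct directions at $w$. For an upward direction $\sigma_d$ is an integer multiple of $m(w)$; for the downward one it is not, by (\ref{E:t}). So they are all upward. By (I) two upward directions would contribute more than $b(w)\geq\sigma_{d_1}$. Thus $R$ consists of a single upward free direction. It contains all branches of $f^*$, and $\nu^*(q+)=1$.

Since $f$ is irreducible and lies in a free direction at $w$, we have $\nu=1$ on $(q,\infty)$. Lemma~\ref{L3}(ii), applied to both maps, shows that $\nu^*$ cannot leave the value $1$ on this interval. So, up to a unit, $f^*=h^k$ with $h$ irreducible.

We have $\hat f=\alpha\ord f$ on the segment $[o,f]$ and $\hat f^*=\alpha\ord f^*$ on $[o,h]$. Comparing at $w$ gives $\ord f=\ord f^*$. On $[w,f]$ and $[w,h]$ the function $\hat g$ is constant. So $\rho$ on the first segment and $\rho^*$ on the second are the same function of $\alpha$. By (\ref{E:one}), $X=m\,\hat g(w)$ along both, so the index is also the same function of $\alpha$ on both. At the leaves this gives $\ord h=\ord f$, hence $k=1$. Finally, $de=m\,d\alpha$, and the characteristic exponents of a branch are the exponents at which the index jumps. So they agree for $f$ and $f^*$.
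\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
We begin with a statement which does not use the irreducibility of $g^*$.

\claim{Claim} If $f$ is irreducible and $\nu^*(q-)=1<\nu^*(q+)$, then $\nu(q+)=1<\nu(q-)$ and $qX(q+)>Y(q-)$.

\medskip\noindent
By Lemma~\ref{L3}(i) for $(g^*,f^*)$ we have $X(q+)>0$. So $\nu(q+)=1$ by Lemma~\ref{L2}, and $X(q+)Y(q+)/N$ is odd by (\ref{E:odd}). Lemma~\ref{L3}(ii) for $(g^*,f^*)$ now gives $X(q+)>B(q)>0$. The same lemma for $(g,f)$ then excludes $\nu(q-)=1$. By Lemma~\ref{L2}, $X(q-)\leq0$. In this case $B(q)$ is a positive integer multiple of $Y(q-)/q$, which proves the Claim.

\medskip
The series $f^*$ is reduced because $f$ is. Suppose that it has several branches. As $g^*$ is irreducible, there is a rational $q$ with $\nu^*(q-)=1<\nu^*(q+)$. The Claim gives $qX(q+)>Y(q-)$ and $\nu(q+)=1<\nu(q-)$. The latter relations and the irreducibility of $g^*$ allow us to apply the Claim again, at $1/q$, with $(f^*,g^*)$ in place of $(g,f)$ and $(f,g)$ in place of $(g^*,f^*)$. It gives $Y(q-)/q>X(q+)$, a contradiction. So $f^*$ is irreducible. By the same exchange of roles, $g$ is irreducible.
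\end{proof}

\section{A criterion of irreducibility relative to a branch}

\begin{Theorem}\label{Th3}
Let $g$ be irreducible, let $f$ be reduced and coprime to $g$, and put $N=(f,g)_0$. Let $\sum_{i=1}^r\T{L_i}{M_i}$ be the canonical form of $\Nj(g,f)$, with inclinations $q_i$. Put
$$X_i=N-M_{i+1}-\dots-M_r,\qquad Y_i=N-L_1-\dots-L_i\qquad(0\leq i\leq r),$$
$$B_i=\begin{cases}X_{i-1}\den\bigl(q_iX_{i-1}^2/N\bigr)&\text{if }X_{i-1}>0,\\
(Y_{i-1}/q_i)\den\bigl(Y_{i-1}^2/(q_iN)\bigr)&\text{otherwise.}\end{cases}$$
Then $f$ is irreducible if and only if for $1\leq i\leq r$
\begin{enumerate}
\item $X_i\leq B_i$,
\item $X_iY_i/N$ is an odd integer.
\end{enumerate}
\end{Theorem}

\begin{proof}
If $f$ is irreducible, then by (II) $\rho$ is strictly monotone on the path from $g$ to $f$ and locally constant elsewhere. So $\nu=1$ everywhere, and Lemma~\ref{L3}(ii) gives both conditions.

Conversely, assume the conditions. We have $\nu(q)=1$ for small $q$. Let $q$ be rational with $\nu(q-)=1$. If $q$ is one of the $q_i$, the conditions of Lemma~\ref{L3}(ii) hold by assumption. Otherwise $X$ and $Y$ do not jump at $q$, and these conditions follow from $X(q-)\leq B(q)$ and (\ref{E:odd}). Thus $\nu=1$ everywhere, and $f$ has one branch.
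\end{proof}

\begin{Example}\rm
Take $g=y^2-x^3$. For $f=g^2-x^5y$ we have $N=13$ and $\Nj(g,f)=\T{28}{14}$. Then $X_1=B_1=13$ and $X_1Y_1/N=-15$, so $f$ is irreducible.

Neither condition can be omitted. For the same $g$ and $f=xy$ we have $N=5$ and $\Nj(g,f)=\T56$. Here $X_1=5<6=B_1$, but $Y_1=0$. For $(g,f)=(x,y^3-x^3)$ we have $X_1Y_1/N=-3$, but $X_1=3>1=B_1$.
\end{Example}

\section{Different curves with the same polygon}

\begin{Example}\label{Ex:node}\rm
Theorem~\ref{Th1} fails without the condition on intersection numbers. Let
$$g=xy,\qquad f=(y^5-x^9)^2-x^{11}y^4,\qquad f^*=y^{15}+x^6y^7+x^{13}.$$
The series $f$ has order $10$ and a root $x^{9/5}+\frac15x^{19/10}+\cdots$, so it is irreducible. The series $f^*$ has nine branches. The jacobians are
$$J=2(y^5-x^9)(5y^5+9x^9)+7x^{11}y^4,\qquad J^*=15y^{15}+x^6y^7-13x^{13}.$$
The two branches of $J$ contribute $\T{90}{14}$ and $\T{91}{14}$. Two branches of $J^*$ contribute $\T{45}{7}$ each, and the other seven contribute $\T{13}{2}$ each. Hence $\Nj(g,f)=\Nj(g,f^*)$.
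\end{Example}

\begin{Example}\rm
Theorem~\ref{Th2} fails without the equality of degrees. The maps $(x,\,y^{26}-x^3)$ and $(y^2-x^3,\,(y^2-x^3)^3-x^{12})$ have the same polygon $\T{75}{25}$, and only the last of the four series is reducible.

It also fails if the irreducibility of $g$ is assumed in place of that of $g^*$. Take $f=y^2-x^5$, $g=f+x^6$ and $f^*=y^3-x^3$, $g^*=f^*+x^4$. Both maps have degree $12$ and polygon $\T{15}{15}$.
\end{Example}

\noindent
Example~\ref{Ex:node} is an instance of a general fact.

\begin{Theorem}\label{Th4}
Let $f,f^*$ be coprime reduced series. There is a reduced series $g$, coprime to $ff^*$, with $\Nj(g,f)=\Nj(g,f^*)$ if and only if $\mu(f)=\mu(f^*)$.
\end{Theorem}

\noindent
We identify $\T LM$ with the function $(i,j)\mapsto\min(iL,jM)$ of two positive integers. Rational linear combinations of polygons then make sense. The following formula is essentially due to Michel \cite{Michel}. We include a short proof, which uses pencils as in \cite{Gw}.

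\begin{Lemma}\label{L4}
Let $f,g$ be coprime and reduced, and take an embedded resolution of $fg=0$ with reduced total transform $D$. For an exceptional component $E$ let $k_E$ be the number of points where $E$ meets the rest of $D$. Then
$$\Nj(g,f)=\sum_E(k_E-2)\T{\ord_Ef}{\ord_Eg}.$$
\end{Lemma}

\begin{proof}
Fix $i,j$. Blowing up double points of $D$ does not change the right side, so we may assume that $\varphi=f^i/g^j$ lifts to a morphism to $\mathbf P^1$. The ideal $(f^i,g^j)$ then pulls back to the ideal of the divisor $\Phi=\sum_E\min(i\ord_Ef,j\ord_Eg)E$, and $\Phi\cdot E=0$ whenever $\varphi|_E$ is constant.

Let $K$ be the divisor of the pull-back of $d\log g\wedge d\log f$. Then $K+D=\tilde J+\sum z_EE$, where $\tilde J$ is the strict transform of $J=0$. If $\varphi|_E$ is not constant, this form has along $E$ a simple pole with residue a nonzero multiple of $d\log\varphi|_E$, so $z_E=0$. Hence $\Phi\cdot\tilde J=\Phi\cdot(K+D)$. Since $(K+D)\cdot E=k_E-2$, this is the required equality evaluated at $(i,j)$.
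\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th4}]
The condition is necessary by (\ref{E:mu}), applied first to $g$ and then to $f$ and $f^*$. Assume that $\mu(f)=\mu(f^*)$, and let $r,r^*$ be the numbers of branches of $f,f^*$.

Take an embedded resolution of $ff^*=0$ in which distinct branches meet distinct exceptional components $E_v$. Let $I$ and $I^*$ index the components met by the branches of $f$ and of $f^*$. Let $P_v,Q_v$ be the orders of $f,f^*$ along $E_v$. Let $\mathbf M$ be minus the inverse of the intersection matrix. It is symmetric and unimodular, and $P=\mathbf M1_I$, $Q=\mathbf M1_{I^*}$. In particular the numbers $\Delta_v=P_v-Q_v$ have greatest common divisor $1$.

Blowing up the point where a branch of $f$ meets the exceptional divisor raises the corresponding $P_v$ by one. So for large $\ell$ we can arrange that $P_v=r^*\ell$ on $I$ and $Q_v=r\ell$ on $I^*$. For distinct $u,v\in I\cup I^*$ the entry $\mathbf M_{uv}$ is the intersection number of two branches, and does not depend on $\ell$. We may therefore fix $\ell$ so large that $\Delta_v>0$ on $I$, $\Delta_v<0$ on $I^*$, and the system
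\begin{equation}\label{E:sys}
(\mathbf Ma)_v=\max(P_v,Q_v)\qquad(v\in I\cup I^*)
\end{equation}
has a unique solution $a$ supported on $I\cup I^*$, with entries close to $1$.

By blowing up intersections of exceptional components we can create components with any prescribed rational ratio $P_v/Q_v$ close to $1$. Every positive rational number is a product of such ratios. After further blow-ups of this kind we thus obtain a set $V$ of components, containing all the previous ones, such that the multiplicative semigroup generated by the $P_v/Q_v$, $v\in V$, is a group. Let $\chi_v$ be $2$ minus the number of exceptional components adjacent to $E_v$. It is zero outside $V$.

Perturb $a$ to a rational solution of (\ref{E:sys}) which is positive on $V$ and zero outside $V$. Put $G=\mathbf Ma$. Then $G\geq P$. Indeed, the negative part $Z_-$ of $Z=\sum(G_v-P_v)E_v$ is supported outside $I$, where $Z\cdot E_v=-a_v\leq0$. So $0\geq Z\cdot Z_-\geq-Z_-^2$, and $Z_-=0$. Likewise $G\geq Q$.

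Both $a$ and $\chi$ lie in the hyperplane $\Pi=\{\omega\in\mathbf Q^V:\sum\omega_v\Delta_v=0\}$. For $a$, the system (\ref{E:sys}) gives $\sum a_vP_v=\sum_{v\in I}G_v=rr^*\ell=\sum a_vQ_v$. For $\chi$, use A'Campo's formula \cite{AC}, which reads $1-\mu(f)=\sum\chi_vP_v-rr^*\ell$, and the same formula for $f^*$.

A \emph{term} is a pair $(v,H)$ with $v\in V$ and $H\geq G_v$ rational. A \emph{relation} is a finite rational combination $\sum c_{v,H}\,(v,H)$ of terms such that
$$\sum c_{v,H}\T{P_v}{H}=\sum c_{v,H}\T{Q_v}{H}.$$
Its \emph{weight} is the vector $(\sum_Hc_{v,H})_v$, which lies in $\Pi$. Let $\varepsilon_v$ be the basis vectors of $\mathbf Q^V$.

\claim{Claim 1} There is a relation with integer coefficients and weight $-\chi$.

\medskip\noindent
For $u,v\in V$ and large $H$ the combination
$$P_v\,(u,H/P_v)-Q_v\,(u,H/Q_v)-P_u\,(v,H/P_u)+Q_u\,(v,H/Q_u)$$
is a relation of weight $\Delta_v\varepsilon_u-\Delta_u\varepsilon_v$. As the $\Delta_v$ have greatest common divisor $1$, these vectors generate $\Pi\cap\mathbf Z^V$.

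\claim{Claim 2} Every finite set of terms lies in the support of a relation with nonnegative coefficients and weight $a$.

\medskip\noindent
For rational $0<s\leq Q_v/G_v$ call $(s/Q_v)\,(v,Q_v/s)$ the \emph{$v$-step} from $s$ to $s'=sP_v/Q_v$. It contributes $\T{s'}{1}$ to the left side and $\T s1$ to the right side. So the sum of a closed chain of steps is a nonnegative relation.

Consider chains of $O(n)$ steps whose ends $s_0,s_1$ are exponentially small in $n$. By the choice of $V$, the number $s_0/s_1$ is a product of $O(n)$ ratios $P_v/Q_v$. Applying them to $s_1$ in increasing order, we reach $s_0$ without exceeding $\max(s_0,s_1)$. So for large $n$ such a chain can be closed, and the weight of the added steps tends to $0$.

Every term is a positive multiple of a step, and both ends of a step are at most $1$, because $G\geq P,Q$. By (\ref{E:sys}), this step can be preceded by $n$ consecutive $u$-steps with $u\in I$ and followed by $n$ consecutive $v$-steps with $v\in I^*$. Closing the chain, we see that every term occurs in a nonnegative relation.

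Next let $\Delta_u>0>\Delta_v$ and fix a small $s$. Take $n$ consecutive $u$-steps ending at $s$, then $n$ consecutive $v$-steps, and close the chain. Summing geometric series, we find that the weight tends to $s(\varepsilon_u/\Delta_u-\varepsilon_v/\Delta_v)$. If $\Delta_v=0$, a single $v$-step is already closed. Hence the weights of nonnegative relations form a convex cone over $\mathbf Q$ which is dense in the nonnegative part of $\Pi$. So this cone contains every point of $\Pi$ with positive coordinates. Now take a nonnegative relation containing the given terms and scale it so that its weight $\omega$ is smaller than $a$ in each coordinate. Adding a nonnegative relation of weight $a-\omega$ proves Claim~2.

\medskip
Let $R_0$ be given by Claim~1. Let $R_1$ be given by Claim~2 for the terms of $R_0$ and all the terms $(v,G_v)$. For a large and sufficiently divisible integer $\lambda$, the relation $\lambda R_1+R_0$ has nonnegative integer coefficients $c_{v,H}$, and $\lambda H$ is an integer for each of its terms. Moreover $n_v=c_{v,G_v}+\chi_v$ exceeds the number of its terms.

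On each $E_v$, $v\in V$, choose $n_v$ smooth points of the total transform of $ff^*=0$, with local coordinates $(\tau,z)$ in which $E_v$ is $\tau=0$. For each term $(v,H)$ of the relation with $H>G_v$ use one of these points, and place there the germ
$$z^{c_{v,H}+1}=\tau^{\lambda(H-G_v)} .$$
At the remaining points place the germ $z=0$. Let $g=0$ be the reduced image of all these germs. Their total intersection number with $E_v$ is $\chi_v+\sum_Hc_{v,H}=\lambda a_v$. Hence $g$ has order $\lambda G_v$ along $E_v$.

We compute $\Nj(g,f)$ by Lemma~\ref{L4}. A germ $z^{c+1}=\tau^j$ as above is resolved by a toric chain attached to $E_v$. Put $k=\gcd(c+1,j)$, and prolong the chain so that its last component misses the strict transform. One component has $k_E=k+2$, and the orders of $f,g$ along it are $\frac{c+1}k(P_v,\lambda H)$. The last component has $k_E=1$ and orders $(P_v,\lambda H)$. The others have $k_E=2$. So the chain contributes $c\T{P_v}{\lambda H}$. For $E_v$ itself, $k_E-2$ equals $c_{v,G_v}+1$ if $v\in I$, equals $c_{v,G_v}$ if $v\in V\setminus I$, and is zero if $v\notin V$. Since $G_v=P_v=r^*\ell$ on $I$,
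$$\Nj(g,f)=\sum c_{v,H}\T{P_v}{\lambda H}+\T{rr^*\ell}{\lambda rr^*\ell}.$$
The same formula holds for $\Nj(g,f^*)$ with $Q_v$ in place of $P_v$. The equality defining a relation remains true when every $H$ is multiplied by $\lambda$. So the two polygons are equal.
\end{proof}

\noindent\textbf{Conclusion.} Any curve $g=0$ can replace the generic line in the discriminant criterion of irreducibility. If it is a branch, no further information about it is needed: one computes the degree and the Newton polygon of the discriminant of $(g,f)$ and checks the two conditions of Theorem~\ref{Th3}. If it has several branches, the intersection numbers of $f$ with them supply the missing information. Without these numbers, the Milnor number is the only equisingularity invariant of a reduced curve which is determined by the polygon for every choice of $g$.

\end{document}
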